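# Local limit of the minimal spanning forest along its ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bushes along the ray from the origin in the wired minimal spanning forest converge in distribution on every nonamenable Cayley graph, and on every Cayley graph of polynomial growth that satisfies the triangle condition. The second class contains $\mathbb Z^d$ for $d\ge 11$. For these graphs this settles a conjecture of Lyons, Peres and Schramm.

The result follows from the convergence of the whole forest seen from the $n$th vertex of the ray, with no averaging over $n$. We also prove a law of large numbers, with exponential bounds, for local patterns on long paths of the forest.

## 1. Introduction and main results

The wired minimal spanning forest of an infinite graph is the union of the invasion percolation trees grown from all of its vertices. It was studied on $\mathbb Z^d$ by Alexander [4] and by Newman and Stein [21], and on general graphs by Lyons, Peres and Schramm [19]. Far from its starting point, an invasion is expected to look critical. Results of this kind were proved by Járai [15] in the plane, by Angel, Goodman, den Hollander and Slade [5] on regular trees, and by Addario-Berry, Griffiths and Kang [2] on the Poisson-weighted infinite tree. We study what is seen from the path along which the invasion escapes.

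Let $G$ be the Cayley graph of an infinite group $\Gamma$ with identity $o$. Its edges are $\{x,xs\}$, where $s$ ranges over a finite symmetric generating set $S\not\ni o$ of size $D$. Give the edges i.i.d. labels $U_e$, uniform on $[0,1]$. The forest $\mathfrak F$ consists of the edges that have the least label among the edges leaving some finite vertex set.

On the graphs we consider, every tree of $\mathfrak F$ has one end, so $\mathfrak F$ contains a unique ray $\xi=(v_0,v_1,\dots)$ from $o$. The *bush* $b_n$ is the component of $v_n$ after the edges of $\xi$ are deleted, multiplied on the left by $v_n^{-1}$. Lyons, Peres and Schramm [19, Section 6] conjectured that the bushes converge in distribution.

### 1.1. Convergence of the bushes

Let $\tau(x,y)$ be the probability that $x$ and $y$ are connected in critical bond percolation. The *triangle condition* is
$$\sum_{x,y}\tau(o,x)\tau(x,y)\tau(y,o)<\infty. \tag{1.1}$$
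Throughout the paper we assume:

$(*)$ *$G$ is nonamenable, or $G$ has polynomial growth and satisfies (1.1).*

**Theorem 1.1.** *There is a stationary sequence $(b^\infty_i)_{i\in\mathbb Z}$ of finite random trees such that, for every $r$, the law of $(b_{n+i})_{|i|\le r}$ converges in total variation to that of $(b_i^\infty)_{|i|\le r}$.*

Condition (1.1) holds on $\mathbb Z^d$ for $d\ge11$ [11, 12], and on sufficiently spread-out lattices for $d>6$ [12]. On nonamenable graphs we rely on the theorem $p_c<p_{2\to2}$ of [22], stated in Section 2.1. We do not prove the conjecture for the remaining Cayley graphs, which include the low-dimensional lattices.

### 1.2. The forest seen from the ray

Let $\xi^n=(v_n^{-1}v_{n+i})_{i\ge-n}$, and let $U^n$ and $\mathfrak F^n$ be the translates of $U$ and $\mathfrak F$ by $v_n^{-1}$.

**Theorem 1.2.** *The triple $(\xi^n,U^n,\mathfrak F^n)$ converges in distribution in the product topology. The limit is invariant under moving the root one step along the limiting bi-infinite path. The labels on this path are at most $p_c$, and the tree containing it has exactly two ends.*

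To our knowledge, limits along the ray were previously accessible only when the underlying graph is a tree, where there are exact descriptions [1, 2, 5]. Two-sided limits of this kind are known for loop-erased random walk [18], and for self-avoiding walk in high dimensions [20]. Those constructions use random walk and the lace expansion, respectively. On a graph with cycles, the event that a given path lies in $\mathfrak F$ involves near-critical clusters of unbounded size. Different parts of the path both attract and repel one another through these clusters, and $(*)$ provides no small parameter.

### 1.3. Frequencies of patterns

All paths are self-avoiding. A path $\gamma=(\gamma_0,\dots,\gamma_k)$ with edge labels $u_1,\dots,u_k$ has length $|\gamma|=k$. Up to translation it is described by its *letters* $(\gamma_{i-1}^{-1}\gamma_i,u_i)\in S\times[0,1]$. A *test function* is a continuous function $f$ of $r$ consecutive letters, for some $r$, with values in $[-1,1]$. We write $f_i(\gamma)$ for its value on letters $i+1,\dots,i+r$, and set $f_i(\gamma)=0$ if these do not all exist.

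**Theorem 1.3.** *The letters of $\xi^n$ converge in distribution to a stationary law $\nu$, which is ergodic under every power of the shift. Every finite path that extends to a bi-infinite path has positive $\nu$-probability.*

*Moreover, for every test function $f$ and $\delta>0$ there are $p>p_c$ and $c>0$ with the following property. For large $k$, with probability at least $1-e^{-ck}$, every path $\gamma\subset\mathfrak F$ of length $k$ from $o$ with labels at most $p$ satisfies*
$$\Big|\frac1k\sum_i f_i(\gamma)-\nu(f)\Big|\le\delta .$$

## 2. Background and overview

### 2.1. Percolation estimates

An edge is *$p$-open* if $U_e\le p$. We write $C_p(x)$ for the $p$-open cluster of $x$, and $C_{<u}(x)$ for its cluster of edges with labels less than $u$. Let $\mathcal K_p$ be the union of the infinite $p$-clusters. Set $\chi(p)=\mathbb E|C_p(o)|$ and $\theta(p)=\mathbb P(o\in\mathcal K_p)$. Balls of $G$ are denoted $B(x,r)$, and $B_r=B(o,r)$. We use the Harris and BK inequalities freely.

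Under (1.1) we have $p_c<1$ and
$$\chi(p_c-\varepsilon)\le C/\varepsilon,\qquad \theta(p_c+\varepsilon)\asymp\varepsilon,\qquad \mathbb P(|C_{p_c+\varepsilon}(o)|\ge N)\le C(\varepsilon+N^{-1/2}). \tag{2.1}$$
See [3, 6, 14], and [13, Lemma 2.1] for the last bound. In particular $\theta(p_c)=0$. Condition (1.1) also gives $\tau(o,\cdot)\in\ell^2$.

If $G$ is nonamenable, then by [22] the matrix $T_p(x,y)=\mathbb P(y\in C_p(x))$ is bounded on $\ell^2(\Gamma)$ for some $p>p_c$. This implies (1.1), which therefore holds in both cases of $(*)$.

### 2.2. Structure of the forest

We use four facts from [19] (Proposition 3.3, Lemma 3.11, Theorem 3.12 and Lemma 3.15).

- The invasion tree of a vertex, grown by repeatedly adding the least outgoing edge, lies in $\mathfrak F$.
- It meets $\mathcal K_p$ for every $p>p_c$.
- Since $\theta(p_c)=0$, every tree of $\mathfrak F$ has one end.
- Changing finitely many labels changes finitely many edges of $\mathfrak F$.

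A *shortcut* of a labelled path $\gamma$ is a path from $\gamma_i$ to $\gamma_j$, $i<j$, that uses no edge of $\gamma$ and has all its labels less than $\max(u_{i+1},\dots,u_j)$. If $\gamma$ is a ray, we also count infinite paths from $\gamma_i$ that use no edge of $\gamma$ and have all labels less than some $u_j$, $j>i$. A path with no shortcut is *minimal*.

For an edge $e=(e^-,e^+)$ of $\gamma$, put $\Lambda_e=C_{<U_e}(e^-)$. Then $\gamma$ is minimal exactly when no $\Lambda_e$ contains a vertex of $\gamma$ after $e$ and, for a ray, every $\Lambda_e$ is finite. Finite paths of $\mathfrak F$ are minimal. Two vertices of a finite $p$-cluster are joined by exactly one $p$-open minimal path, namely their path in the minimal spanning tree of the cluster.

Let $e$ be an edge of $\xi$. The invasion from $e^-$ must use $e$, and it exhausts $\Lambda_e$ first. So $\Lambda_e$ is finite, and the rays from all of its vertices pass through $e$. Hence $\xi$ is minimal. Conversely,
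$$\text{a ray from $o$ along which every $\Lambda_e$ is finite and omits $e^+$ is equal to $\xi$,} \tag{2.2}$$
because such a ray lies in $\mathfrak F$.

The labels on the ray from $x$ have a maximum $\lambda(x)>p_c$, called the *level* of $x$. The finite sets $C_{<\lambda(x)}(x)$, called *ponds*, partition $\Gamma$, and the level is constant on each. The invasion from $o$ fills the ponds $P_1,P_2,\dots$ met by $\xi$ in turn. Their levels decrease to $p_c$, and the level of $P_j$ is the label of the edge by which $\xi$ leaves it. For $p>p_c$, we call the finitely many $P_j$ of level above $p$ the *$p$-high ponds*.

Write $\Xi$ for the ray $\xi$ together with its labels.

**Lemma 2.1.** *Let $A$ be a finite set of edges. Condition on $\Xi$ and on the labels outside $A$, and suppose that $\xi$ uses no edge of $A$. Then the labels on $A$ are uniform on the set of values for which $\xi$ has no shortcut. Consequently, given $\Xi$, the labels off $\xi$ stochastically dominate i.i.d. uniform labels.*

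*Proof.* With the labels outside $A$ fixed, only countably many rays can occur, so the first statement is elementary conditioning. Raising a label off $\xi$ creates no shortcut. The conditional law of a single label is therefore uniform on an interval $[t,1]$. Revealing the labels one at a time gives the domination. ∎

By Harris' inequality, the same domination holds when a finite labelled path is conditioned to be minimal.

### 2.3. Weights of paths

Let $H\subset\Gamma$, and let $\gamma$ be a finite labelled path from $o$ in $H$. Give the other edges i.i.d. labels, and let $w_H(\gamma)$ be the probability that $\gamma$ has no shortcut inside $H$. Set $w_H=0$ on words that do not describe a path in $H$.

Let $d\gamma$ be counting measure on the steps times Lebesgue measure on the labels. Define $W^p_H=w_H(\gamma)\,d\gamma$, restricted to labels at most $p$. This is the intensity measure of the $p$-open paths from $o$ that are minimal in $H$. We omit $H$ when $H=\Gamma$, and $p$ when $p=p_c$. The measure $W$ is invariant under reversal of paths.

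**Lemma 2.2.** *In (b) and (c), all labels are at most $p_c$.*

(a) *For $m\ge2$ and $p\ge p_c$, the expected number of vertices joined to $o$ by a $p$-open path of length at most $m$ is at most $Cm(p/p_c)^m$. This also bounds $W_H^p(|\gamma|\le m)$. Moreover, $W(|\gamma|\le m)\ge m/4$.*

(b) *For every $\gamma$ and every function $g\ge0$ of words,*
$$\int w_H(\gamma\gamma')g(\gamma')\,d\gamma'\le w_H(\gamma)\,\sup_{H'}\int g\,dW_{H'} .$$

(c) *If the concatenation $\gamma\beta\gamma'$ is self-avoiding and $|\beta|\ge1$, then*
$$w(\gamma\beta\gamma')\ge c^{|\beta|}\,w(\gamma)\,w(\gamma')\exp\Big(-C\sum_{x\in\gamma,\ y\in\gamma'}\tau(x,y)\Big),$$
*where $\gamma$ and $\gamma'$ are positioned as in the concatenation.*

*Proof.* (a) Let $p'=p_cm/(m+1)$. Thinning from $p$ to $p'$ bounds the expectation by $(p/p')^m\chi(p')$, and (2.1) applies. For the lower bound, choose $p''<p_c$ with $\chi(p'')=m/2$. The measure $W^{p''}$ has mass $m/2$, and BK gives $\int|\gamma|\,dW^{p''}\le\chi(p'')^2$. Now use Markov's inequality.

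(b) Fix the labels of $\gamma$. Let $I$ be the union of the sets $\Lambda_e$, $e\in\gamma$, computed in $H$. The labels of the edges touching $I$ determine $I$ and whether $\gamma$ is minimal in $H$. The other labels remain i.i.d. If $\gamma\gamma'$ is minimal in $H$, then so is $\gamma$, and $\gamma'$ is a minimal path in $H\setminus I$.

(c) Give all edges i.i.d. labels, and consider the following increasing events:

- $\gamma$ has no shortcut;
- $\gamma'$ has no shortcut;
- every edge touching $\beta$ has label above $p_c$;
- $y\notin C_{p_c}(x)$, for each $x\in\gamma$ and $y\in\gamma'$.

Together they exclude shortcuts of $\gamma\beta\gamma'$. Apply Harris' inequality. Since $\tau(x,y)\le1-(1-p_c)^D$ for $x\ne y$, we have $1-\tau(x,y)\ge e^{-C\tau(x,y)}$. ∎

### 2.4. Rays in Cayley graphs

The next lemma is used to rule out periodicity. The proof of (a) is the classical argument by atoms (see [23]).

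**Lemma 2.3.**

(a) *Every finite nonempty set of vertices has at least three outer neighbours.*

(b) *There are an edge $\{x,y\}$ and four rays, two from $x$ and two from $y$, that are otherwise disjoint.*

(c) *From every cycle there are two disjoint rays that do not return to it. If $G$ is not a tree, some bi-infinite path contains two nonconsecutive vertices that are adjacent in $G$.*

*Proof.* (a) Since $p_c<1$, we have $D\ge3$. Among the finite nonempty sets that minimize the outer boundary $|\partial A|$, take a smallest one, with $o\in A$. By submodularity of $|\partial\,\cdot|$, any translate of $A$ that meets $A$ equals $A$. So $A$ is a subgroup. It acts freely on $\partial A$, whence $|A|\le|\partial A|$.

Suppose that $|\partial A|\le2$. Then $D=3$, $A=\{o,s\}$, and $o$ and $s$ have the same closed neighbourhood. For $x\in\partial A$ the same holds for $x$ and $xs$, so $\partial A=\{x,xs\}$. These four vertices form a component of $G$, which is impossible.

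(b) There are $D+1$ disjoint rays. Otherwise, Menger's theorem would give cutsets of bounded size around every ball, and $p_c$ would be $1$. Join these rays into a tree. As degrees are at most $D$, the tree contains two vertices $x\neq y$, a path between them, and two rays from each, all otherwise disjoint.

Choose such a configuration with the shortest connecting path, and suppose that this path has interior vertices. By (a), some ray from the interior avoids $x$ and $y$. Follow it from its last visit $z$ to the interior until it first hits one of the four rays, if it ever does, and then follow that ray. By symmetry we may assume that the result avoids both rays from $y$ and one ray from $x$. Extend this last ray back to $z$ along the connecting path. We obtain a configuration on $z$ and $y$ with a shorter connecting path, a contradiction.

(c) The first statement follows from (a) and Menger's theorem. Thus, if $G$ is not a tree, some bi-infinite path $\Pi$ has a *detour*: a path $P$ between vertices $x,y\in\Pi$ that shares no edge and no other vertex with $\Pi$.

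Choose the pair with $P$ shortest, and suppose that $P$ has interior vertices. As above, there is a path $Q$ from an interior vertex $z$ that avoids the rest of $P$, and that either ends on first hitting $\Pi$ or never hits it. By symmetry, assume that $Q$ does not end on the tail of $\Pi$ before $x$.

- If $Q$ ends between $x$ and $y$, follow $\Pi$ to that point, then $Q$ to $z$, then $P$ to $y$, then $\Pi$.
- Otherwise follow $\Pi$ to $y$, then $P$ back to $z$, then $Q$, and then $\Pi$ if $Q$ is finite.

In both cases the part of $P$ from $x$ to $z$ is a shorter detour of the new path. So $P$ is a single edge. ∎

### 2.5. Overview

In Section 3 we prove a weak law of large numbers under $W$. Rescaled partial sums along a path are Lipschitz, so their limits have equal left and right derivatives at almost every time. By Lemma 2.2(c), the junction of two independent paths looks like a typical time on a single path. The derivative must therefore be constant. Gluing under the triangle condition goes back to Aizenman and Newman [3], and the use of gluing to prove uniqueness goes back to Bowen [8].

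In Section 4 we make the weak law uniform over subgraphs, and deduce exponential bounds from Lemma 2.2(b). Taking a supremum over subgraphs to make up for a lack of monotonicity is a device of Kozma and Nachmias [17].

In Section 5 we show that very unlikely events remain unlikely when seen from $v_n$. This is the only step that needs more than (1.1).

In Section 6 we pass from averages over a window to a fixed $n$, by resampling small cycles on the ray. This is a form of Kesten's pattern exchange [16]; see also [10]. In Section 7 we add the labels off the ray, and then the bushes.

## 3. A weak law for critical paths

Fix a test function $f$ of $r$ letters and a root of unity $\zeta$. Put $F(\gamma)=\sum_i\zeta^if_i(\gamma)$.

**Proposition 3.1.** *There are a constant $a$ and a sequence $m\to\infty$ along which, for all $t,\delta>0$,*
$$W\big(|\gamma|\le tm,\ |F(\gamma)-a|\gamma||>\delta m\big)=o(m).$$
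*If $\zeta\ne1$, then $a=0$. If $\zeta=1$ and $f\ge0$, then:*

(i) *$a\le C\int_{|\gamma|=r}f\,dW$, where $C$ depends only on $G$;*

(ii) *$a>0$ if $f$ is positive on a path that has labels in $(0,p_c)$ and extends to a bi-infinite path.*

### 3.1. A limiting measure

To a path $\gamma$ of length $k$, with reversal $\bar\gamma$, associate its sequence of steps $\sigma$ (padded with a blank symbol), the number $\ell=k/m$, and the functions
$$\varphi^+(s)=\frac1m\sum_{i<sm}\zeta^if_i(\gamma),\qquad \varphi^-(s)=\frac1m\sum_{i<sm}\zeta^{-i}f_{k-i}(\bar\gamma).$$
We interpolate these linearly between multiples of $1/m$, and make them constant outside $[0,\ell]$. They are $1$-Lipschitz, so the set of quadruples $(\sigma,\ell,\varphi^+,\varphi^-)$ with $\ell\le t$ is relatively compact.

By Lemma 2.2(a), the images of $W/m$ converge vaguely along a subsequence to a measure $M$ with
$$M(\ell\le t)\le Ct,\qquad M(\ell\le1)\ge1/4. \tag{3.1}$$
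In particular, $\sigma$ is $M$-a.e. a ray from $o$.

Let $\tau_R(x)\le\tau(o,x)$ be the probability that a $p_c$-open path of length at least $R$ joins $o$ to $x$. It tends to $0$ as $R\to\infty$. By BK and Lemma 2.2(a),
$$W\big(|\gamma|\le m,\ \gamma_i=x\text{ for some }i\ge R\big)\le Cm\,\tau_R(x). \tag{3.2}$$
Hence $M(\ell\le t,\ x\in\sigma)\le Ct\,\tau(o,x)$. Since $\tau(o,\cdot)\in\ell^2$, for $M\otimes M$-a.e. pair the set $\sigma^1\cap g\sigma^2$ is finite for every $g\in\Gamma$.

### 3.2. Gluing

A *junction* is a triple $(i_1,\beta,i_2)$, where $i_1,i_2\ge0$ and $\beta$ is a nonempty finite word in $S$. To glue two paths with it, delete their first $i_1$ and $i_2$ steps, respectively. Then concatenate the reversal of the first path, $\beta$, and the second path. The junction is *admissible* for the pair if the result is self-avoiding. Its *offset* is $j=|\beta|-i_1-i_2$.

Almost every pair has an admissible junction: take disjoint tails of the two rays and join them by a shortest path.

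**Lemma 3.2.** *The right derivatives $\alpha^\pm$ of $\varphi^\pm$ at $0$ exist $M$-a.e. For $M\otimes M$-a.e. pair, every admissible junction satisfies*
$$\alpha^-_1=\zeta^j\alpha_2^+. \tag{3.3}$$

*Proof.* Fix a junction and $t,\eta>0$. Let $A_R$ be the set of pairs for which the junction is admissible for the first $R$ steps. Call a pair of paths of lengths at most $tm$ *good* if the glued path $\omega$ is self-avoiding and the sum in Lemma 2.2(c) is at most $K$.

For large $R$ and $K$, the pairs in $A_R$ of lengths at most $tm$ that are not good have $W\otimes W$-measure at most $\eta m^2$. To see this, note first that deleting $i$ steps maps $W$ to a measure at most $D^iW$. By (3.2) and dominated convergence, intersections after step $R$ have measure $o_R(1)m^2$. By (3.2) and (1.1), the sum in Lemma 2.2(c) has integral $O(m^2)$, so Markov's inequality applies.

Let the labels $u$ of $\beta$ range over $[0,p_c]$. Lemma 2.2(c) gives, for every $\Psi\ge0$ and large $m$,
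$$\iint_{\rm good}\int\Psi(\omega,|\gamma^1|)\,du\,dW\,dW\le C'\int_{|\omega|\le3tm}\ \sum_{k\le tm}\Psi(\omega,k)\,dW, \tag{3.4}$$
where $C'$ does not depend on $m$ or $\Psi$. For $0<h'<h$, define
$$O(\varphi,v)=\sup_{s,s'\in[h',h]}\Big|\frac{\varphi(v)-\varphi(v-s)}s-\frac{\varphi(v+s')-\varphi(v)}{s'}\Big|,$$
and take $\Psi(\omega,k)=O(\varphi^+_\omega,k/m)$.

Put $k=|\gamma^1|$. In $\omega$, the vertex $\gamma^1_i$ has index $k-i$, and $\gamma^2_i$ has index $k+j+i$. So, up to an error that vanishes uniformly as $m\to\infty$, $\Psi(\omega,k)$ equals
$$O'=\sup_{s,s'\in[h',h]}\big|\varphi_1^-(s)/s-\zeta^j\varphi_2^+(s')/s'\big|.$$
The set $A_R$ is open and contains the admissible pairs of rays. Divide (3.4) by $m^2$ and let $m\to\infty$ to get
$$\iint_{\text{admissible},\ \ell_1,\ell_2<t}O'\,dM\,dM\le2\eta+C''\int_{\ell\le3t}\int_0^tO(\varphi^+,v)\,dv\,dM .$$

Let $h'\downarrow0$ and then $h\downarrow0$. The last term vanishes, because Lipschitz functions are differentiable a.e. Now let $\eta\downarrow0$. There are countably many junctions, and a.e. pair has an admissible one, so the lemma follows. ∎

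By a *sample* we mean a quadruple with law $M(\cdot\mid\ell\le1)$. Its ray may be translated to start at any vertex.

**Lemma 3.3.** *Let $R_1,\dots,R_k$ be disjoint rays that avoid a finite set $Q$. One can place $k^2$ independent samples so that the following holds with positive probability. There are disjoint rays that avoid $Q$, start where $R_1,\dots,R_k$ start, and share tails with $k$ different samples.*

*Proof.* Start $k$ samples on each $R_i$, at points far from each other and from $Q$. Both $\tau(o,z)$ and $\sum_x\tau(o,x)\tau(z,x)$ tend to $0$ as $z\to\infty$. So with positive probability the samples are disjoint and avoid $Q$.

Stop each $R_i$ at the last starting point on it. Stop each sample after its last visit to these finite paths. In the resulting finite graph, deleting fewer than $k$ vertices leaves some $R_i$ and one of its samples intact. By Menger's theorem, $k$ disjoint paths lead from the starting points of the $R_i$ to the ends of the stopped samples. Continue these paths along the samples. ∎

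### 3.3. Proof of Proposition 3.1

If $\zeta=1$, then (3.3) shows that $\alpha^+$ is a.e. equal to a constant $a$.

If $\zeta\ne1$, it shows that $|\alpha^+|$ and $|\alpha^-|$ are a.e. equal to one constant. Suppose that this constant is nonzero. Apply Lemma 3.3 to the rays of Lemma 2.3(b), with $Q=\{x,y\}$. We obtain rays $1,2$ from $x$ and rays $3,4$ from $y$. Define $d_i$ so that vertex $n+d_i$ of ray $i$ is vertex $n$ of its sample for large $n$. By (3.3),
$$\alpha_1^-=\zeta^{d_1+d_2}\alpha_2^+=\zeta^{d_1+d_4+1}\alpha_4^+,\qquad \alpha_3^-=\zeta^{d_3+d_4}\alpha_4^+=\zeta^{d_3+d_2+1}\alpha_2^+ .$$
Multiplying gives $\zeta^2=1$, so $\zeta=-1$.

It now suffices to find a set of pairs of positive measure that have admissible junctions with offsets of both parities.

- If $G$ has an odd cycle, apply Lemma 3.3 to two rays from it, and pass around the cycle in either direction.
- If $G$ is bipartite, join a tail of $\sigma^1$ to a tail of $g\sigma^2$. The offset has the parity of the distance from $o$ to $g$, and $g$ is arbitrary.

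This contradicts (3.3). Thus $\alpha^+=0$ a.e., and we put $a=0$.

Next, cut a path at each of its vertices, and sum out the initial part using reversal and Lemma 2.2(a),(b). In the limit,
$$\int_{\ell<t}\int_0^\ell\Big|\frac{\varphi^+(v+h)-\varphi^+(v)}h-a\Big|\,dv\,dM\le Ct\int_{\ell\le t}\Big|\frac{\varphi^+(h)}h-a\Big|\,dM .$$
The phase created by the cut is harmless, since $\zeta=1$ or $a=0$. Letting $h\downarrow0$ gives $\varphi^+(\ell)=a\ell$ a.e. This proves the first assertion.

For (i), note that $\int_{\ell<2}\ell\,dM\ge c$ by (3.1). Applying Lemma 2.2(b) on both sides of each window of $r$ letters gives
$$a\int_{\ell<2}\ell\,dM\le\liminf\frac1{m^2}\int_{|\gamma|\le2m}F\,dW\le C\int_{|\gamma|=r} f\,dW.$$

For (ii), Lemma 3.3 with $k=2$ provides a junction whose word $\beta$ contains the given path, and which is admissible for two samples with positive probability. Apply (3.4) with $t=2$ and small $\eta$. Take $\Psi(\omega,k)$ to be the sum of $f_i(\omega)$ over $|i-k|\le i_1+|\beta|$. This gives $\int_{|\gamma|\le6m}F\,dW\ge cm^2$, so $a>0$. ∎

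## 4. Exponential bounds

In this section $\zeta=1$. We write $a(f)$ for the constant of Proposition 3.1, and put $\Delta(\gamma)=|F(\gamma)-a(f)|\gamma||$.

**Proposition 4.1.** *For every $\delta>0$ there are $p>p_c$ and $c>0$ such that, for large $k$,*
$$W^p\big(|\gamma|=k,\ \Delta(\gamma)>\delta k\big)\le e^{-ck}.$$

### 4.1. Pivotal edges

A *bypass* of an edge $e$ of $\gamma$ is a $p_c$-open path in $G$ that uses no edge of $\gamma$ and joins a vertex before $e$ to a vertex after $e$. If $\gamma$ is $p_c$-open, an edge with no bypass is pivotal for the connection between the ends of $\gamma$.

**Lemma 4.2.** *For every $\delta>0$ there is $K$ such that the following holds for all $H$ and $m$. Assign to each labelled path a family of disjoint $K$-element sets of its edges. Over all $p_c$-open paths from $o$ of length at most $m$ that are minimal in $H$, the expected total number of assigned sets with no pivotal edge is at most $\delta m^2/K$.*

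*Proof.* By domination, we may take the edges off $\gamma$ to be independent critical percolation. Let $q_R(\gamma,e)$ be the probability that $e$ has a bypass not contained in $B(e^-,R)$. Sum over the ends of the bypass, and use BK and Lemma 2.2(a):
$$\int_{|\gamma|\le m}\sum_{e\in\gamma}q_R(\gamma,e)\,dW_H\le Cm^2\sum_{e,y}\tau(o,e^-)\,\tau(e^+,y)\,\mathbb P\big(y\in C_{p_c}(o)\not\subset B(e^-,R)\big).$$
Call the right side $\epsilon_Rm^2$. By (1.1) and dominated convergence, $\epsilon_R\to0$.

Call $e$ *regular* if $q_R\le1/2$ and $q_{R'}\le\eta$. The assigned sets in which at least half of the edges are not regular contribute at most $2(2\epsilon_R+\epsilon_{R'}/\eta)m^2/K$.

By Harris' inequality, a regular edge has no bypass with probability at least some $c_R>0$. If $K$ is large in terms of $N$ and $R'$, each remaining set contains $N$ regular edges whose balls of radius $R'$ are disjoint. Bypasses inside these balls occur independently. So the set has no pivotal edge with probability at most $(1-c_R)^N+N\eta$.

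The expected total number of assigned sets is at most $Cm^2/K$. It remains to choose $R,N,\eta,R',K$, in this order. ∎

### 4.2. Uniformity over subgraphs

**Lemma 4.3.** *Along the sequence of Proposition 3.1, for every $\delta>0$,*
$$\sup_HW_H\big(|\gamma|\le2m,\ \Delta(\gamma)>\delta m\big)=o(m).$$

*Proof.* Consider the vertices $x$ joined to $o$ by a $p_c$-open path $\gamma^H_x$ that is minimal in $H$ and has length at most $2m$. Let $\gamma_x$ be the $p_c$-open minimal path from $o$ to $x$ in $G$.

Every vertex of $\gamma_x$ lies on $\gamma^H_x$ or on a bypass of one of its edges. Domination, BK and (1.1) give $\mathbb E\sum_x|\gamma_x|\le Cm^2$. At a cost $Cm/t$, we may therefore keep only the $x$ with $|\gamma_x|\le tm$, where $t\ge2$ is fixed.

The pivotal edges lie on both paths in the same order, and cut them into corresponding pieces. A piece of $\gamma_x$ that stays in $H$ is minimal in $H$, so it equals the corresponding piece of $\gamma_x^H$. Let $Z_x$ be the total length of the pieces that differ. Let $V_x$ be the number of edges of $\gamma_x$ not contained in $H$. At most $V_x$ pairs of pieces differ.

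Take $K$ from Lemma 4.2 for a parameter $\eta$, and cut each path into consecutive blocks of $K$ edges. A piece of length $l\ge3K$ contains at least $l/(3K)$ blocks, and these have no pivotal edge. So pieces of length at least $3K$ contribute at most $6\eta t^2m^2$ to $\mathbb E\sum_xZ_x$. The other pieces contribute at most $6K\,\mathbb E\sum_xV_x$.

None of the edges counted by $V_x$ is pivotal. Group them into sets of size $K'$, where $K'$ is given by Lemma 4.2 for the parameter $\eta/K$. This gives
$$\mathbb E\sum_xV_x\le\eta t^2m^2/K+CK'm.$$
As $\eta$ is arbitrary, $\mathbb E\sum_xZ_x=o(m^2)$, uniformly in $H$.

Finally, $|\Delta(\gamma_x^H)-\Delta(\gamma_x)|\le C_rZ_x$. Apply Markov's inequality and Proposition 3.1, and then let $t\to\infty$. ∎

### 4.3. Proof of Proposition 4.1

Put $g(\gamma)=\exp(b(\Delta(\gamma)/m-2\delta))$. By Lemmas 2.2(a) and 4.3,
$$\sup_H\frac1m\int_{m\le|\gamma|<2m}g\,dW_H\le Ce^{-b\delta}+o(1)e^{4b}.$$
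Fix $b$, and then $m\ge r/\delta$, so that this is at most $1/2$.

Cut a path of length $k$ into blocks of independent uniform lengths in $\{m,\dots,2m-1\}$, stopping when fewer than $2m$ edges remain. The number $N$ of blocks lies between $k/(2m)-1$ and $k/m$. If $\Delta(\gamma)>4\delta k$ and $k$ is large, the values of $\Delta$ on the blocks sum to at least
$$4\delta k-rN-4m\ge2\delta mN.$$
The product of $g$ over the blocks is then at least $1$. Averaging over the block lengths and iterating Lemma 2.2(b) gives
$$W\big(|\gamma|=k,\ \Delta(\gamma)>4\delta k\big)\le Cm\sum_{N\ge k/(2m)-1}2^{-N}.$$

To pass to $W^p$, multiply the labels of $\gamma$ by $p_c/p$. This does not decrease $w(\gamma)$, and it costs a Jacobian factor $(p/p_c)^k$. For $p$ close to $p_c$ it changes each $f_i$ by at most $\delta$, and the bound is still exponentially small. This proves the proposition with $5\delta$ in place of $\delta$. ∎

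## 5. From the origin to the ray

**Proposition 5.1.** *There are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ such that, for large $n$ and every measurable set $E$,*
$$\mathbb P(\Omega_n,\ U^n\in E)\le\exp\big((\log n)^{30}\big)\,\mathbb P(U\in E).$$

If $G$ has polynomial growth, this follows by summing over the possible values of $v_n\in B_n$. For the rest of the section $G$ is nonamenable. Fix $\varepsilon_0>0$ with $\|T_{p_c+2\varepsilon_0}\|<\infty$. The next lemma combines the last-exit estimate of Hutchcroft [13, 14] with the sprinkling argument of Chayes, Chayes and Newman [9].

**Lemma 5.2.** *For $\varepsilon\le\varepsilon_0$, the set $I$ of the first $N$ invaded vertices satisfies*
$$\mathbb P(I\cap\mathcal K_{p_c+2\varepsilon}=\varnothing)\le\frac C{\varepsilon N}+e^{-c\varepsilon^2N}.$$

*Proof.* Let $p=p_c+\varepsilon$. Given $I$, the labels in $G\setminus I$ are i.i.d. Let $Z$ count the edges leaving $I$ whose outer end lies in an infinite $p$-cluster of $G\setminus I$. For $x\in I$, let $g(x)\le D\theta(p)$ be the conditional mean number of such edges at $x$.

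Decompose an infinite open path at its last visit to $I$. By BK, $T_pg\ge\theta(p)$ on $I$. Hence
$$\theta(p)^2N\le\|T_p\|^2\|g\|_2^2\le C\theta(p)\,\mathbb E[Z\mid I],$$
so $\mathbb E[Z\mid I]\ge c\varepsilon N$. By BK again, the events that $y$ and $y'$ lie in infinite clusters of $G\setminus I$ have covariance at most $\theta(p)T_p^2(y,y')$. Thus $\operatorname{Var}(Z\mid I)\le C\varepsilon N$, and $\mathbb P(Z<c\varepsilon N/2)\le C/(\varepsilon N)$.

If $I$ avoids $\mathcal K_{p+\varepsilon}$, then at least $Z$ edges join $I$ to $\mathcal K_p$, and all such edges have labels above $p+\varepsilon$. Given $\mathcal K_p$ and all other labels, the labels of the edges leaving $\mathcal K_p$ are i.i.d. uniform on $(p,1)$. The invasion exposes them one at a time. The first $j$ of them all exceed $p+\varepsilon$ with probability at most $(1-\varepsilon)^j$. ∎

*Proof of Proposition 5.1.* Let $\kappa$ be large. Apply Lemma 5.2 with $N=\lceil\kappa\varepsilon^{-2}\rceil$ to each $\varepsilon=2^{-i}\varepsilon_0\ge e^{-\kappa}/4$. With probability tending to $1$ as $\kappa\to\infty$, every $P_j$ of level $u\ge p_c+e^{-\kappa}$ has size at most
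$$N(u)=C\kappa(u-p_c)^{-2}.$$
Also $\lambda(o)\le1-1/\kappa$ with probability tending to $1$.

We next bound the number of these ponds. If $P_j$ has level $u$, it is the cluster below level $u$ of its entry point in $G\setminus(P_1\cup\dots\cup P_{j-1})$. Moreover, an edge leaving it in this graph has label $u$. For different $j$, these conditions involve disjoint sets of edges. Given the earlier ponds and exit edges, sum over the choices of $P_j$ with $|P_j|\le N(u)$ and of its exit edge. By (2.1), the resulting density in $u$ is at most
$$\frac D{1-u}\,\mathbb E\big[|C_u(o)|\wedge N(u)\big]\le\frac{C\kappa}{(1-u)(u-p_c)}.$$
Its integral over $[p_c+e^{-\kappa},1-1/\kappa]$ is at most $C\kappa^2$. Since the levels decrease, the probability of $J$ such ponds is at most $(C\kappa^2)^J/J!$.

It follows that the following event $\Omega(\kappa)$ has probability tending to $1$: at most $\kappa^3$ of the $P_j$ have level above $p_c+e^{-\kappa}$, and each of these has size at most $C\kappa e^{2\kappa}$.

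Let $z_\kappa$ be the first vertex of $\xi$ of level at most $p_c+e^{-\kappa}$. We count the vertices $y$ such that $\Omega(\kappa)$ holds as seen from $y$, and the ray from $y$ visits $o$ no later than its own vertex $z_\kappa$. If $y\ne o$, list the ponds of level above $p_c+e^{-\kappa}$ that this ray meets up to $o$. The last contains $o$ or a neighbour of $o$. Each earlier one contains a neighbour of the next, and the first contains $y$. A pond is determined by any one of its vertices, so there are at most $e^{\kappa^5}$ such $y$. By translation invariance, for any vertex $v$ of $\xi$ chosen as a function of $U$,
$$\mathbb P\big(\Omega(\kappa),\ v\text{ is not after }z_\kappa,\ v^{-1}U\in E\big)\le e^{\kappa^5}\,\mathbb P(U\in E). \tag{5.1}$$

It remains to show that, for $\kappa=(\log n)^6$, the probability that $v_n$ is after $z_\kappa$ tends to $0$. Let $E$ be the event that a $(p_c+1/n)$-open path of length at most $n$ joins $o$ to $\mathcal K_{p_c+e^{-\kappa}}$. By BK, Lemma 2.2(a) and (2.1), $\mathbb P(E)\le Cne^{-\kappa}$. If $v_n$ is after $z_\kappa$, then $E$ occurs as seen from $z_{\log n}$. By (5.1) with $\log n$ in place of $\kappa$, this has probability at most
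$$o(1)+Cn\exp\big((\log n)^5-(\log n)^6\big)\longrightarrow0. \qquad ∎$$

## 6. Convergence of the ray: Proof of Theorem 1.3

Put $q=p_c/2$. We will repeatedly use the following fact. For fixed $p>p_c$ and $\rho$, with probability tending to $1$, the ray after $v_n$ is $p$-open and stays at distance more than $\rho$ from the $p$-high ponds.

### 6.1. Shifting the index

**Lemma 6.1.** *Suppose that $G$ is not a tree. There is an integer $L\ge1$ such that, for each multiple $j$ of $L$ with $0\le j\le Ln^{1/4}$, two copies $U,U'$ of the labels can be coupled as follows. With probability tending to $1$, uniformly in $j$:*

- *the labels and the rays differ only on cycles of length $L+2$ that both rays cross before step $n/2$;*
- *$v'_{i+j}=v_i$ for all $i\ge n/2$.*

*Proof.* By Lemma 2.3(c), there is a path $x_0,\dots,x_{L+3}$, with $L\ge1$, that extends to a bi-infinite path and has $x_1$ adjacent to $x_{L+2}$. A *switch* of a path is a $q$-cluster whose open edges form a cycle of length $L+2$, and which the path enters and leaves at neighbouring vertices of the cycle.

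We first show that long minimal paths have many switches. Take a nonzero test function $f\ge0$ supported on copies of $x_0,\dots,x_{L+3}$ whose first and last labels lie in $(q,p_c)$ and whose other labels are less than $q/2$. By Proposition 3.1(ii), $a(f)>0$. By Proposition 4.1, apart from an exponentially small $W^p$-mass, paths of length $k$ contain at least $a(f)k/2$ such copies.

For each copy, let $A$ be the set of edges off the path that touch $x_1,\dots,x_{L+2}$. Suppose that $\{x_1,x_{L+2}\}$ has label in $(q/2,q)$, and that the rest of $A$ has labels above $p$. Then the copy is a switch, and no shortcut uses $A$. So, given that the path is minimal and given all labels outside $A$, this happens with probability at least $c>0$, uniformly for $p$ near $p_c$.

A fixed proportion of the sets $A$ are disjoint, and $W^p(|\gamma|=k)\le Ck(p/p_c)^k$. Take $p$ close to $p_c$. Then there is $c'>0$ such that, outside an event of exponentially small probability, every $p$-open minimal path of length $k$ from $o$ has at least $c'k$ switches.

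Let $k=\lfloor n/(5(L+1))\rfloor$ and $N=\lfloor c'k\rfloor$. By Proposition 5.1, applied at $v_k$, the first $2k$ steps of $\xi$ cross at least $N$ switches with probability tending to $1$.

Now condition on the set of $q$-open edges and on all labels above $q$. The ray crosses each $q$-cluster that it meets in a single stretch. By (2.2), changing the labels in a $q$-cluster within $(0,q)$ changes only that stretch. So the conditioning determines the switches of $\xi$. Condition also on the labels outside the first $N$ switches. With probability tending to $1$, the ray leaves these switches before step $n/2$ whatever their labels are.

The ray takes one step in a switch, unless that edge has the largest label on the cycle, in which case it takes $L+1$ steps. The total number of steps in the $N$ switches is thus $N+LX$, where $X\sim\operatorname{Bin}(N,1/(L+2))$. The laws of $X$ and $X+j/L$ are at total variation distance $O(j/\sqrt N)$. This gives the coupling. ∎

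### 6.2. Proof of Theorem 1.3

Suppose first that $G$ is not a tree. Let $T$ be the shift, and put $k=L\lfloor n^{1/4}\rfloor$. By Propositions 4.1 and 5.1, the average of a test function $f$ along $\xi[n,n+k]$ tends to $a(f)$ in probability.

Let $\nu'$ be a subsequential limit law of the letters of $\xi^n$. By Lemma 6.1, $\nu'$ is $T^L$-invariant, and the measure
$$\nu=\frac1L\sum_{i=0}^{L-1}T^i\nu'$$
satisfies $\nu(f)=a(f)$ for all $f$. So $\nu$ is stationary and does not depend on the subsequence. By Proposition 3.1(i),
$$\text{the law of $l$ consecutive letters under $\nu$ is at most $C\,W|_{\{|\gamma|=l\}}$, for every $l$.} \tag{6.1}$$

Fix $f$ and a root of unity $\zeta$. By the ergodic theorem, $l^{-1}\sum_{i<l}\zeta^if_i$ converges $\nu$-a.s. Average (6.1) over $l\in[m,2m]$ and apply Proposition 3.1. This shows that the limit is $\nu(f)$ if $\zeta=1$, and $0$ otherwise. Hence averages of $f$ along any arithmetic progression tend to $\nu(f)$, and $\nu$ is ergodic under every power of $T$. Since $\nu'\le L\nu$ and $\nu'$ is $T^L$-invariant, $\nu'=\nu$.

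If $G$ is a tree, convergence follows from [5]. By symmetry, the steps of $\xi$ form a uniform nonbacktracking walk, independent of the labels along it. Given the levels $\lambda(v_i)$, the edges across which the level does not change have independent labels, uniform on $(0,\lambda(v_i))$. The levels form a Markov chain whose probability of jumping from $\lambda$ tends to $0$ as $\lambda\downarrow p_c$ [5, Section 3.1]. So the labels converge to i.i.d. uniform variables on $[0,p_c]$. The argument above then gives $\nu(f)=a(f)$, (6.1) and ergodicity.

The remaining assertions are Propositions 3.1(ii) and 4.1. ∎

### 6.3. The ray does not come back

Convergence of the letters does not prevent remote parts of $\xi$ from passing near $v_n$. Let $A(i,\rho,R)$ be the event that $v_j\in B(v_i,\rho)$ for some $j$ with $|j-i|>R$.

**Lemma 6.2.** *For every $\rho$, $\ \lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P(A(n,\rho,R))=0$.*

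We first treat returns from the future. Let $E(i,\rho,R)$ be the event that $\xi$ has a detour $P$ of length at most $\rho$ from $v_i$ to some $v_j$ with $j>i+R$.

**Claim 6.3.** *For every $\rho$, $\ \lim_{R\to\infty}\limsup_{i\to\infty}\mathbb P(E(i,\rho,R))=0$.*

*Proof.* Fix $p>p_c$. We may assume that the ray after $v_i$ is $p$-open, and that the $p$-high ponds avoid $B(v_i,\rho)$. We may also assume that one of the $R$ labels after $v_i$ exceeds $q$. Indeed, by (6.1), this fails with limiting probability at most $CW^q(|\gamma|=R)$, which tends to $0$ because $\chi(q)<\infty$.

Replace each label $u$ on $P$ by $qu$. Replace each other label $u$ at an interior vertex of $P$ by $p+(1-p)u$. We check, using (2.2), that the new ray is $\xi[0,i]$, followed by $P$, followed by $\xi[j,\infty)$.

- Let $e$ precede $v_i$. The old $\Lambda_e$ avoids $v_i$ and $v_j$. If $U_e>p$, it avoids all of $P$. If $U_e\le p$, the edges entering the interior of $P$ from outside $P$ now have labels above $U_e$. In both cases the new $\Lambda_e$ is contained in the old one.
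- Let $e$ lie on $P$. The new $\Lambda_e$ is finite, since $q<p_c$. If it contained $e^+$, an old $q$-open path would join $v_i$ to $v_j$. This contradicts the minimality of $\xi$.
- Let $e$ follow $v_j$. The new $\Lambda_e$ lies in the union of $P$ and the old clusters $C_{<U_e}$ of $e^-$, $v_i$ and $v_j$. Each of these three clusters lies in an old set $\Lambda_{e'}$ with $e'$ not after $e$. So each is finite and omits $e^+$.

In the new configuration, the old segment $\xi[i,j]$ is a $p$-open path of length more than $R$. It starts at the $i$th vertex of the new ray and uses no edge of that ray. By Lemma 2.1, such a path exists with probability at most $\mathbb P(|C_p(o)|>R)$.

For each $P$ the modification is affine, with Jacobian bounded below uniformly for $p$ near $p_c$. A given new configuration arises from at most $D^{\rho+1}$ paths $P$. The event considered therefore has probability at most $C_\rho\mathbb P(|C_p(o)|>R)$. Let $i\to\infty$, then $R\to\infty$, then $p\downarrow p_c$. ∎

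*Proof of Lemma 6.2.* On a tree there is nothing to prove. Otherwise, put $k=L\lfloor n^{1/4}\rfloor$. By Lemma 6.1,
$$\mathbb P(A(n,\rho,R))\le\mathbb P(A(n+j,\rho+L+2,R))+o(1)$$
for all multiples $j\le k$ of $L$. So it suffices to show, for every $\rho$, that the expected proportion of $i\in[n,n+k]$ for which $A(i,\rho,R)$ holds is small.

First consider the $i$ for which $B(v_i,\rho)$ contains a vertex of $\xi$ outside the window $\xi[n,n+k]$. Given $\delta>0$, choose $R'$ so that $|B_\rho|\,\mathbb P(|C_p(o)|>R')<\delta/2$ for all $p$ near $p_c$. Call a vertex of a path $\gamma$ *crowded* if a $p$-open path of length $R'$, using no edge of $\gamma$, starts within distance $\rho$ of it. With probability tending to $1$, all the $v_i$ under consideration are crowded vertices of the window. To see this, follow $\xi$ away from the window for $R'$ steps.

For a fixed path of length $k$ in independent percolation, crowding is an event of finite range. So more than $\delta k$ vertices are crowded with probability at most $e^{-ck}$, uniformly for $p$ near $p_c$. By domination, the same holds when the path is conditioned to be minimal. Integrate against $W^p$, with $p$ close to $p_c$, and apply Proposition 5.1. With probability tending to $1$, there are at most $\delta k$ indices of the first kind.

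For any other $i$ satisfying $A(i,\rho,R)$, take a geodesic from $v_i$ to the vertex $v_j$ in question. Two of its successive visits to $\xi$ have indices that differ by more than $R/\rho$. Hence $E(i',\rho,R/\rho)$ holds for some $i'\in[n,n+k]$ with $v_{i'}\in B(v_i,\rho)$. Each $i'$ accounts for at most $|B_\rho|$ indices $i$, and Claim 6.3 completes the proof. ∎

## 7. Labels and bushes: Proofs of Theorems 1.1 and 1.2

We regard $\nu$ as the law of a bi-infinite labelled path $\gamma$ with $\gamma_0=o$. By (6.1), its labels are at most $p_c$. Together with BK and (1.1), (6.1) also gives
$$\nu(x\in\gamma)\le C\tau(o,x),\qquad \int\sum_{i\le0<j}\tau(\gamma_i,\gamma_j)\,d\nu<\infty. \tag{7.1}$$

### 7.1. The labels off the ray

For a finite labelled path $\gamma$ through $o$, let $\mu_\gamma$ be the law of the labels given that $\gamma$ has no shortcut.

Fix $r$. Say that $Y$ is *sealed* if $B_r\subset Y\subset B_{\rho-1}$, the set $Y\cap\gamma$ is a subpath, and no open edge off $\gamma$ leaves $Y$. Let $\pi_p(\gamma,\rho)$ be the probability that there is no sealed set in independent $p$-percolation. The next lemma uses the disagreement percolation of van den Berg and Maes [7].

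**Lemma 7.1.** *Consider two laws of labels, each of one of the following kinds:*

- *$\mu_{\gamma'}$, for a finite path $\gamma'$ with labels at most $p$;*
- *the law of $U^n$ given $\Xi$ and its labels not inside $B_\rho$, on the event that the $p$-high ponds avoid $B(v_n,\rho)$.*

*Suppose that the two paths share a labelled subpath $\gamma$ that contains all their vertices in $B_\rho$. Then the two laws, restricted to $B_r$, are at total variation distance at most $\pi_p(\gamma,\rho)$.*

*Proof.* Under both laws, an edge off the path is $p$-open with conditional probability at most $p$, whatever the other labels are. We may therefore reveal edges one at a time in both systems, together with an independent $p$-percolation $\eta$, so that $\eta$-closed edges have labels above $p$ in both.

Start with $X=B_{\rho-1}$, and repeat the following two steps.

1. Remove from $X$ the vertices of $\gamma$ that are not joined to $o$ by a subpath of $\gamma$ inside $X$.
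2. Reveal a new edge off $\gamma$ that leaves $X$. If it is $\eta$-open, remove its endpoint from $X$.

Stop when there is no such edge. At that time no edge inside $X$ has been revealed, and every edge off $\gamma$ that leaves $X$ has label above $p$ in both systems.

A shortcut that has a label above $p$ would lie in a $p$-high pond, so it cannot meet $B_\rho$. Any other shortcut lies either inside $X$ or outside it. Hence, given all labels not inside $X$, the labels inside $X$ have the same law in both systems: they are uniform, conditioned on $X\cap\gamma$ having no shortcut in $X$. We take them to be equal.

By induction, no vertex of a set that is sealed in $\eta$ is ever removed from $X$. So the labels agree on $B_r$ whenever a sealed set exists. ∎

**Claim 7.2.** *For $\nu$-a.e. $\gamma$, $\ \pi_{p_c}(\gamma,\rho)\to0$ as $\rho\to\infty$.*

*Proof.* By (7.1) and Harris' inequality, for a.e. $\gamma$ the edge $\{\gamma_0,\gamma_1\}$ has no bypass with positive probability. Apply Poincaré recurrence to the shift along $\gamma$. For a.e. $\gamma$, with positive probability, there are infinitely many edges with no bypass in both directions. Since critical clusters are finite, this is a tail event, so it has probability $1$.

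Choose two such edges, one on each side, beyond all vertices of $\gamma$ that are connected to $B_r$ off $\gamma$. Take the clusters off $\gamma$ of $B_r$ and of the subpath between the two edges. Their union is finite, and it is sealed for large $\rho$. ∎

By Lemma 7.1 and Claim 7.2, for $\nu$-a.e. $\gamma$ the laws $\mu_{\gamma[-i,j]}$ converge as $i,j\to\infty$, in total variation on finite sets. Call the limit $\mu_\gamma$. The law $\mathbb Q=\nu(d\gamma)\mu_\gamma(dU)$ is invariant under moving the root along $\gamma$. Its finite-dimensional marginals are absolutely continuous, so the labels are a.s. distinct.

**Lemma 7.3.** *The pair $(\xi^n,U^n)$ converges in distribution to $\mathbb Q$.*

*Proof.* Let $h$ be a continuous function of finitely many letters and of the labels in $B_r$, with $|h|\le1$. Put $h_R(\gamma)=\int h\,d\mu_{\gamma[-R,R]}$. This function is continuous at words with labels at most $p_c$, because a.s. the clusters of the vertices of a finite path are finite at some level above $p_c$. By Theorem 1.3, $\mathbb Eh_R(\xi^n)\to\nu(h_R)$.

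Given $\delta>0$, choose $\rho$, and then $p>p_c$, so that $\int\pi_p(\gamma,\rho)\,d\nu<\delta$. For all large $R$, Lemmas 6.2 and 7.1 give
$$\limsup_n\big|\mathbb Eh(\xi^n,U^n)-\mathbb Eh_R(\xi^n)\big|\le C\delta .$$
Finally, $\nu(h_R)\to\mathbb Q(h)$ as $R\to\infty$. ∎

### 7.2. The forest

Let $\gamma$ be an infinite path, and let $e=\{x,y\}$ be an edge off $\gamma$. Call $C_{<U_e}(y)$ a *witness* for $e$ if it is finite and contains neither $x$ nor a vertex of $\gamma$. Let $\mathfrak F(\gamma,U)$ consist of the edges of $\gamma$ and the edges that have a witness.

We have $\mathfrak F(\xi,U)=\mathfrak F$. Indeed, an edge with a witness lies in $\mathfrak F$. Conversely, an edge $e\in\mathfrak F$ off $\xi$ is the first edge of the ray from one of its ends, and then $\Lambda_e$ is a witness by Section 2.2.

**Lemma 7.4.** *For every edge $e$,*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P(v_ne\text{ has a witness with more than $R$ vertices})=0.$$

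*Proof.* Fix $p_c<p<p'$ and an end $y$ of $v_ne$, and let $u$ be the label of $v_ne$. By Lemma 2.1, the case $u\le p'$ contributes at most $\mathbb P(|C_{p'}(o)|>R)$.

For the case $u>p'$, reveal the labels of all edges touching the $p$-high ponds. Reveal also the infinite $p$-cluster $Z$ that $\xi$ enters next, with the labels of its open edges. This determines $\xi$. The remaining labels are independent. They are uniform on $(p,1)$ for edges touching $Z$, and uniform on $(0,1)$ otherwise. With probability tending to $1$, the edge $v_ne$ does not touch a $p$-high pond. In that case $u$ has conditional density at most $1/(1-p)$ on $(p',1)$. Condition on $u$ as well.

Explore $C_{<u}(y)$. Each unrevealed edge to $Z$ that we meet has label below $u$ with probability at least $p'-p$, and then the cluster is infinite. So a witness touches more than $N$ such edges with probability at most $(1-p'+p)^N$.

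Call an edge *exceptional* if it is $v_ne$, or if it touches $Z$ or a $p$-high pond. The number of edges touching the $p$-high ponds is finite and does not depend on $n$. Hence, outside an event whose probability is small for large $N'$, uniformly in $n$, a witness touches at most $N'$ exceptional edges.

Resample all exceptional edges, which produces i.i.d. labels. A witness that touches at most $N'$ of them is still equal to $C_{<u}(y)$ with probability at least $\min(u,1-u)^{N'}$. So the conditional probability of such a witness with more than $R$ vertices is at most
$$1\wedge\Big(\min(u,1-u)^{-N'}\,\mathbb P\big(R<|C_u(o)|<\infty\big)\Big).$$
Its integral over $u$ tends to $0$ as $R\to\infty$. Let $N'\to\infty$, and then $p'\downarrow p_c$. ∎

Having a witness with at most $R$ vertices depends only on the order of the labels in a finite ball, and on the trace of the path in that ball. Lemmas 6.2, 7.3 and 7.4 therefore give
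$$(\xi^n,U^n,\mathfrak F^n)\longrightarrow(\gamma,U,\mathfrak F(\gamma,U))\quad\text{in distribution, where }(\gamma,U)\sim\mathbb Q. \tag{7.2}$$

### 7.3. Finiteness of the limiting bushes

Under $\mathbb Q$, let $\mathfrak b_i$ be the component of $\gamma_i$ in $\mathfrak F(\gamma,U)$ after the edges of $\gamma$ are deleted. The largest edge of a cycle has no witness. Neither does the largest edge of a path between two vertices of $\gamma$. So the $\mathfrak b_i$ are disjoint trees.

**Lemma 7.5.** *The tree $\mathfrak b_0$ is $\mathbb Q$-a.s. finite.*

*Proof.* Put $g(x)=\sum_i\tau(\gamma_i,x)$, which is finite by (7.1). We first couple $(\gamma,U)$ with i.i.d. labels $U'$, independent of $\gamma$, so that for every edge $e$ off $\gamma$,
$$\mathbb P(U_e\ne U'_e\mid\gamma)\le g(e^-)g(e^+). \tag{7.3}$$

Under $\mu_{\gamma[-R,R]}$, given all other labels, $U_e$ is uniform on an interval $[t_e,1]$. If $t_e>0$, the two ends of $e$ are joined to the path by disjoint $p_c$-open paths off it. By domination and BK, this has probability at most $g(e^-)g(e^+)$. Reveal the labels in a fixed order, and couple each one optimally with a fresh uniform variable. This gives (7.3) for $\mu_{\gamma[-R,R]}$, and a weak limit gives it for $\mathbb Q$.

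The couplings that satisfy (7.3) form a compact convex set, which is preserved by the shift along $\gamma$. We may therefore choose one that is shift invariant.

For each oriented edge $e$ off $\gamma$ with $e^-\in\mathfrak b_j$ and $U_e\ne U'_e$, send mass $\tau(\gamma_i,e^-)/g(e^-)$ from $j$ to each $i\in\mathbb Z$. The mass sent by $0$ is the number of such edges at $\mathfrak b_0$. By stationarity, its mean equals the mean mass received by $0$. By (7.3), (7.1) and (1.1), this is at most
$$\mathbb E\sum_e\tau(o,e^-)g(e^+)\le C\sum_{e,x}\tau(o,e^-)\tau(e^+,x)\tau(x,o)<\infty .$$
So $U$ and $U'$ differ on only finitely many edges touching $\mathfrak b_0$.

Suppose that $\mathfrak b_0$ contains a ray $\omega$ from $o$. Its labels have no maximum. Indeed, below the level of a largest edge, one end would be connected to $o$ and the other to infinity, so that edge would have no witness. Thus $\omega$ has infinitely many *records*, that is, edges whose label exceeds all earlier labels.

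Let $e$ be an edge of $\omega$, and let $e'$ be the last record at or before $e$. Every edge of the minimal spanning tree of a witness for $e$ has a witness itself. So the witness for $e$ is spanned by edges of $\mathfrak b_0$ with labels below $U_{e'}$. It avoids $o$, so it lies on the far side of $e'$ in the tree $\mathfrak b_0$.

The witnesses along $\omega$ therefore eventually avoid any given finite set. In particular, they eventually touch only edges on which $U=U'$. A tail of $\omega$ is then a ray in the wired minimal spanning forest of $U'$, and its labels have no maximum. This contradicts Section 2.2. ∎

*Proofs of Theorems 1.1 and 1.2.* The convergence in Theorem 1.2 is (7.2), and we have seen that the limit is stationary with labels at most $p_c$ on $\gamma$. By Lemma 7.5 and stationarity, every $\mathfrak b_i$ is finite. So the tree containing $\gamma$ has exactly two ends.

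Put $b_i^\infty=\gamma_i^{-1}\mathfrak b_i$. The event that the bushes with $|i|\le r$ equal given finite trees depends only on finitely many steps of the path and on the forest in a finite ball. Its probability converges by (7.2). There are countably many such events, and their limiting probabilities sum to $1$. Scheffé's lemma now gives convergence in total variation. ∎
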